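\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\tG}{\widetilde G}
\newcommand{\ol}{\overline}
\newcommand{\sg}[1]{{}^{\sigma}\!#1}
\newcommand{\Hloop}{H^1_{\mathrm{tame\ loop}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

\title{Loop torsors and the Cartan decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gille's injectivity theorem for tame loop
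torsors on the complement of a strict normal crossing divisor in a
henselian regular local scheme. The structure group is any extension
of a twisted constant group scheme by a reductive one. The proof
applies the Cartan decomposition to a given isomorphism and takes a
limit along a cocharacter. It needs no buildings, no induction on the
dimension and no reduction to the anisotropic case.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $k$ be a field of characteristic $\neq 2$. Consider two quadratic
forms $q_0\perp tq_1$ and $q'_0\perp tq'_1$ of the same rank, where the
$q_i$ and $q'_i$ are regular over $k$. By Springer's theorem
\cite[VI.1]{Lam}, they are isometric over $k((t))$ exactly when $q_i$
and $q'_i$ are Witt equivalent for $i=0,1$. One then goes from the
first form to the second by moving hyperbolic planes from one summand
to the other. Such a move is the substitution $(x,y)\mapsto(tx,y)$ in
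the form $xy$, so the two forms are already isometric over
$k[t^{\pm1}]$.

These forms are the simplest \emph{loop torsors}, that is, torsors
given by Galois cocycles whose values do not involve the variables.
In characteristic zero, Gille and Pianzola proved that loop torsors
over a Laurent polynomial ring correspond bijectively to torsors over
the field of iterated Laurent series \cite[Theorem 8.1]{GP}. Gille
extended the injectivity to the following situation, which occurs in
the study of local-global principles \cite{GiP}.

Let $A$ be a henselian regular local ring of dimension $d\geq1$, with
regular system of parameters $f_1,\dots,f_d$ and fraction field $K$.
Let $0\leq r\leq d$ and put $A_D=A[1/f_1\cdots f_r]$. Let $K_v$ be the
completion of $K$ along the exceptional divisor of the blow-up of the
closed point of $\Spec(A)$. The definition of the subset
$\Hloop\subset H^1$ is recalled in \S\ref{sub_cocycles}.

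\begin{theorem}[Gille {\cite[Theorem 6.9]{Gi}}]\label{thm_gille}
Let $1\to G\to\tG\to J\to1$ be an exact sequence of $A$-group schemes,
with $G$ reductive and $J$ twisted constant. Then base change induces
an injection
\[
\Hloop(A_D,\tG)\hookrightarrow H^1_{\mathrm{tame}}(K_v,\tG)
\subset H^1(K_v,\tG).
\]
\end{theorem}

The only earlier proof known to us is that of \cite{Gi}. It treats
Laurent polynomials first, by induction on the number of variables,
and then deals in turn with anisotropic, irreducible and general
cocycles over $A_D$. It relies on the Bruhat--Tits--Rousseau theorem,
on tame descent for buildings, on the injectivity theorems of
Nisnevich--Guo and Florence--Gille, and on a study of normalizers of
parabolic subgroups in $\tG$.

We use none of this. We show directly that what happens for quadratic
forms happens in general: two loop cocycles which become cohomologous
over $K_v$ differ by cocharacters (Theorem \ref{thm_main}). To do so we
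refine $v$ to a valuation of rank $d$ with the same residue field as
$A$. The Cartan decomposition writes an element relating the two
cocycles as $a\,\lambda(z)\,b$, with $a,b$ integral and $\lambda(z)$ a
monomial point of a torus. A limit argument shows that, over the
residue field, $\lambda$ alone accounts for the difference between the
cocycles. Hensel's lemma lifts this relation, and the monomial then
gives an isomorphism over $A_D$.

No result of \cite{Gi} enters the proof, and the Cartan decomposition
that we need is proved in \S\ref{sub_cartan}. Apart from descent,
Hensel's lemma and the basic structure of split reductive groups, we
quote the fundamental inequality for valuations and two smoothness
statements, (S1) and (S2) of \S\ref{sub_hensel}. The argument covers
Laurent polynomials at the same time. It also gives the criteria for
isotropy and reducibility which accompany Theorem \ref{thm_gille} in
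\cite{Gi}.

Several ideas come from earlier work. The statement closest to Theorem
\ref{thm_main} is a criterion of Ofek \cite[Corollary 4.15]{Gi}, for
connected groups and purely geometric cocycles over Laurent
polynomials; it is derived there from the anisotropic case. Ofek also
studied loop torsors over valued fields of higher rank \cite{O}. The
Cartan decomposition goes back to Iwahori--Matsumoto \cite{IM} and
Bruhat--Tits \cite{BT}; see \cite{HIL} for Bruhat--Tits theory with
arbitrary value groups. We prove it by the classical choice of a
largest pivot, in the spirit of Steinberg's theorem of elementary
divisors \cite[\S8]{St}. Using this decomposition to produce limits is
Mumford's method for the numerical criterion
\cite[Ch.~2, \S1]{MFK}, and the two-sided version in Lemma
\ref{lem_two} is the idea behind S-completeness \cite{AHH}. Lemma
\ref{lem_limit} is a semilinear form of the complete reducibility of
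linearly reductive subgroups \cite{Ri,BMR}. Lifting from the residue
field by smoothness is done also in \cite[Lemma 5.2]{Gi}. Our
contribution is to combine these tools into a direct proof.

\section{Preliminaries}

Torsors are sheaf torsors, and cocycles of profinite groups are
continuous. A bar denotes reduction to the residue field.

\subsection{The group $\tG$ over the strict henselization}
From now on $A$ is any henselian local ring, with residue field $k$ of
characteristic exponent $p$. Its strict henselization $B$ is the union
of its connected finite Galois covers. The residue field of $B$ is a
separable closure $k_s$ of $k$, and $\Gal(B/A)=\Gal(k_s/k)=:\Gamma_k$.
By Hensel's lemma we mean that $X(A)\to X(k)$ is onto for every smooth
$A$-scheme $X$, and bijective if $X$ is \'etale \cite[\S18.5]{EGA4}.

We fix an exact sequence $1\to G\to\tG\to J\to1$ of $A$-group schemes,
where $G$ is reductive and $J$ is twisted constant, that is, constant
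locally for the fpqc topology. By descent $J$ is \'etale and separated.
Since $\tG\to J$ is a $G$-torsor, $\tG$ is smooth and separated. The
group $G_B$ is split \cite[XXII.2.3]{SGA3}.

\begin{lemma}\label{lem_cosets}
The scheme $\tG_B$ is a disjoint union of open and closed cosets
$G_B\,g$ with $g\in\tG(B)$.
\end{lemma}

\begin{proof}
By Hensel's lemma, the natural morphism from the constant $B$-scheme
on the set $J(B)$ to $J_B$ is an isomorphism on closed fibers. Choose a
flat local homomorphism $B\to B'$ such that $J_{B'}$ is constant. Over
$B'$ our morphism comes from a map of sets, which is bijective as we
see on the closed fiber. By descent it is an isomorphism over $B$.
Hence $\tG_B$ is a disjoint union of $G$-torsors over $B$, and these
are trivial by Hensel's lemma.
\end{proof}

\subsection{The Cartan decomposition}\label{sub_cartan}

\begin{lemma}\label{lem_cartan}
Let $V$ be a valuation ring with fraction field $L$ and infinite
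residue field. Let $H$ be a split reductive $V$-group scheme with split
maximal torus $T$. Then $H(L)=H(V)\,T(L)\,H(V)$.
\end{lemma}

\begin{proof}
The pair $(H,T)$ comes from $\ZZ$. Let $Q^\pm=TU^\pm$ be opposite Borel
subgroups and let $\Omega=U^-\times T\times U^+\subset H$ be the big
cell. The flag scheme is proper and $Q^\pm$-torsors over a local ring
are trivial, so
\begin{equation}\label{eq_iwasawa}
H(L)=H(V)\,Q^+(L)=Q^-(L)\,H(V).
\end{equation}
Let $N$ be the number of positive roots and let $e$ generate the
highest weight line $\bigwedge^N\Lie(U^+)$ of $\bigwedge^N\Lie(H)$. Let
$\delta(h)$ be the coefficient of $e$ in the weight decomposition of
$h\cdot e$. The function $\delta$ restricts to a character of $Q^+$ and
of $Q^-$, and
\[
\delta(q^-hq^+)=\delta(q^-)\,\delta(h)\,\delta(q^+)
\qquad(q^\pm\in Q^\pm).
\]
The weight of $e$ is regular, so $\delta$ vanishes at the
representatives of the nontrivial elements of the Weyl group. By the
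Bruhat decomposition over fields, $\Omega$ is the open subscheme on
which $\delta$ is invertible.

Let $g\in H(L)$. The abelian group $\ZZ[H\times H]$ is free, being a
subgroup of $\ZZ[\Omega\times\Omega]$. Expand the nonzero function
$(a,b)\mapsto\delta(agb)$ of $L[H\times H]$ in a basis of this group,
and divide by a coefficient of least valuation. We get an element of
$V[H\times H]$ with nonzero reduction. As the residue field is
infinite, it takes a unit value at some
$(a_0,b_0)\in\Omega(V)\times\Omega(V)$. After replacing $g$ by
$a_0gb_0$ we thus have
\[
\delta(g)\neq0\quad\text{and}\quad
\delta(agb)\in\delta(g)V\ \text{ for all }a,b\in H(V).
\]
Write $g=aq$ with $a\in H(V)$ and $q\in Q^+(L)$. Then
$\delta(g)=\delta(a)\delta(q)$ and
$\delta(q)=\delta(a^{-1}g)\in\delta(g)V$, so $\delta(a)$ is a unit.
Hence $a\in\Omega(V)$, and the $U^-$-component of $g\in\Omega(L)$ lies
in $U^-(V)$. The second equality of \eqref{eq_iwasawa} shows in the
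same way that its $U^+$-component lies in $U^+(V)$. Thus
$g\in U^-(V)\,T(L)\,U^+(V)$.
\end{proof}

\section{Tame loop cocycles}

\subsection{A valuation of rank $d$}\label{sub_setting}
We consider rings $A\subset R\subset F$, where $F$ is a field with a
valuation $w:F^\times\to\ZZ^d$ for the lexicographic order. We are given
$f_1,\dots,f_d\in F^\times$ and $0\leq r\leq d$, and we assume that:
\begin{itemize}
\item[(a)] the valuation ring of $w$ dominates $A$ and has the same
residue field $k$;
\item[(b)] $w(f_1),\dots,w(f_d)$ is a basis of $\ZZ^d$;
\item[(c)] $f_1,\dots,f_r$ are units of $R$.
\end{itemize}

\begin{example}\label{ex_blowup}
In the situation of Theorem \ref{thm_gille}, take $R=A_D$ and $F=K_v$.
On $A$, the valuation $v$ is the order of vanishing at the closed
point. Its residue field is the rational function field
$k(t_2,\dots,t_d)$, where $t_i$ is the class of $f_i/f_1$. Let $w'$ be
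the $\ZZ^{d-1}$-valued valuation of this field which assigns to a
polynomial its lexicographically least exponent. The composite
valuation
\[
w(x)=\Bigl(v(x),\,w'\bigl(\,\ol{x/f_1^{v(x)}}\,\bigr)\Bigr)
\]
satisfies (a). In the standard basis $(e_i)$ of $\ZZ^d$ we have
$w(f_1)=e_1$ and $w(f_i)=e_1+e_i$ for $i\geq2$, whence (b).
\end{example}

\subsection{Kummer covers}
Let $n\geq1$ be prime to $p$. We put
\[
R'=(R\otimes_AB)[z_1,\dots,z_r]/(z_1^n-f_1,\dots,z_r^n-f_r),
\qquad L=R'\otimes_RF .
\]
These are profinite Galois covers of $R$ and $F$, with group
$\Gamma=I\rtimes\Gamma_k$, where $I=\mu_n(B)^r$. We put also $z_i=f_i$
for $i>r$.

\begin{lemma}\label{lem_val}
The ring $L$ is a field and $w$ extends uniquely to it. The valuation
ring $V$ of the extension dominates $B$ and has residue field $k_s$.
Its value group has basis $w(z_1),\dots,w(z_d)$.
\end{lemma}

\begin{proof}
By passing to the union, we may replace $B$ by a finite Galois subcover
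$B_0$ containing $\mu_n(B)$, and $k_s$ by the residue field $k_0$ of
$B_0$. Then $L$ is an \'etale $F$-algebra of dimension $n^r[k_0:k]$. Let
$L_1$ be one of its field factors. The valuation ring of any extension
of $w$ to $L_1$ receives a local map from $B_0$, since $B_0$ is local
and finite over $A$. So the residue degree is at least $[k_0:k]$. By
(b), the ramification index is at least $n^r$. The fundamental
inequality \cite[VI, \S8.3, Th.~1]{BAC} says that the sum, over all
extensions, of the product of these two numbers is at most $[L_1:F]$.
Hence $L_1=L$, there is only one extension, and both lower bounds are
equalities.
\end{proof}

By uniqueness $V$ is stable under $\Gamma$, and the maps
$B\to V\to k_s$ are equivariant. We introduce the split torus
$S=\GG_m^d$ and its points
\[
z=(z_1,\dots,z_d)\in S(L),\qquad
z'=(z_1,\dots,z_r,1,\dots,1)\in S(R').
\]
For $\sigma\in\Gamma$ we have $\sigma(z)=\chi_\sigma z$ and
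$\sigma(z')=\chi_\sigma z'$, with the same tuple of roots of unity
$\chi_\sigma\in S(B)$.

Let $T$ be a split maximal torus of $G_B$. Every element of $L^\times$
is a unit of $V$ times a Laurent monomial in the $z_i$. Lemmas
\ref{lem_cosets} and \ref{lem_cartan} therefore give
\begin{equation}\label{eq_cartan}
\tG(L)=\bigcup_{\lambda\in\Hom(S_B,T)}G(V)\,\lambda(z)\,\tG(V).
\end{equation}

\subsection{Cocycles and their modifications}\label{sub_cocycles}
A \emph{tame loop cocycle} is an element $\phi\in Z^1(\Gamma,\tG(B))$,
for some $n$. Through $\tG(B)\subset\tG(R')$ it defines a class
$[\phi]\in H^1(R,\tG)$, and these classes form the set $\Hloop(R,\tG)$.
For $R=A_D$ this is the definition of \cite[\S5.3]{Gi}, since by
Abhyankar's lemma the tame fundamental group is the inverse limit over
$n$ of the groups $\Gamma$ \cite[XIII.5.3]{SGA1}. Two tame loop
cocycles can be inflated to a common $n$, so we keep $n$ fixed.

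We write $\phi^g$ for the cocycle
$\sigma\mapsto g^{-1}\phi_\sigma\,\sigma(g)$, so that
$(\phi^g)^h=\phi^{gh}$. We say that $\phi$ and $\phi'$ are
\emph{cohomologous over} a ring $C$ if $\phi'=\phi^g$ for some
$g\in\tG(C)$. By Galois descent, two tame loop cocycles have the same
class in $H^1(R,\tG)$ (resp.\ $H^1(F,\tG)$) if and only if they are
cohomologous over $R'$ (resp.\ $L$).

Let $\lambda:S_B\to G_B$ be a homomorphism. Its conjugate
$\sg\lambda$ satisfies $\sigma(\lambda(s))=\sg\lambda(\sigma(s))$. We
say that $\lambda$ is \emph{$\phi$-invariant} if
\[
\phi_\sigma\,\sg\lambda\,\phi_\sigma^{-1}=\lambda
\qquad\text{for all }\sigma\in\Gamma .
\]
We use the same term for cocharacters, and over $k_s$ or $L$. If
$\lambda$ is $\phi$-invariant, then
\begin{equation}\label{eq_modif}
\bigl(\phi^{\lambda(z')}\bigr)_\sigma
=\lambda(z')^{-1}\,\phi_\sigma\,\sg\lambda(\chi_\sigma z')
=\lambda(\chi_\sigma)\,\phi_\sigma .
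\end{equation}
So $\lambda(\chi)\phi:\sigma\mapsto\lambda(\chi_\sigma)\phi_\sigma$ is
again a tame loop cocycle, and it has the same class as $\phi$ in
$H^1(R,\tG)$.

\subsection{Lifting fixed points}\label{sub_hensel}
We quote two standard facts.
\begin{itemize}
\item[(S1)] If a finite group of order invertible on the base acts on
a smooth affine scheme over that base, then the fixed point subscheme
is smooth \cite[Proposition 3.4]{E}, \cite[A.8.10]{CGP}.
\item[(S2)] The functor of homomorphisms from a torus to a smooth
affine group scheme is representable by a smooth separated scheme
\cite[XI.4.2]{SGA3}.
\end{itemize}

\begin{lemma}\label{lem_hensel}
Let a smooth $A$-group scheme $H$ act on a smooth separated $A$-scheme
$X$, and let $\phi\in Z^1(\Gamma,H(B))$. For the twisted action
$x\mapsto\phi_\sigma\,\sigma(x)$ of $\Gamma$, every fixed point of
$X(k_s)$ lifts to a fixed point of $X(B)$.
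\end{lemma}

\begin{proof}
Let $x$ be a fixed point of $X(k_s)$. Choose a finite Galois subcover
$B_0$ of $B/A$ containing $\mu_n(B)$, with residue field $k_0$, such
that $x\in X(k_0)$ and $\phi$ comes from a cocycle of
$\Gamma_0=I\rtimes\Gal(B_0/A)$ in $H(B_0)$. The twisted action comes
from a semilinear action of the finite group $\Gamma_0$ on $X_{B_0}$.
Intersecting the translates of an affine open neighborhood of $x$, we
get a stable affine open neighborhood $Y$. By (S1), $Y^I$ is smooth
over $B_0$. It descends to a smooth affine $A$-scheme $Z$, with
$Z(k)=Y(k_0)^{\Gamma_0}$ and $Z(A)=Y(B_0)^{\Gamma_0}$. We conclude by
Hensel's lemma.
\end{proof}

\section{Limits along cocharacters}

A morphism from $\GG_{m,k_s}$ to a separated $k_s$-scheme has a
\emph{limit} as $s\to0$ if it extends to the affine line. The limit is
then its value at $0$.

\begin{lemma}\label{lem_two}
Let $S_B$ act on an affine $B$-scheme $X$ of finite type. There is a
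cocharacter $\nu$ of $S$ with the following property. If $x,y\in X(V)$
satisfy $y=z\cdot x$ in $X(L)$, then the limits
\[
\lim_{s\to0}\nu(s)\cdot\ol x\qquad\text{and}\qquad
\lim_{s\to0}\nu(s)^{-1}\cdot\ol y
\]
exist, are equal, and are fixed by $S_{k_s}$.
\end{lemma}

\begin{proof}
Finitely many homogeneous generators of $B[X]$ embed $X$ as a closed
subscheme of an affine space, with $S$ acting on the $j$-th coordinate
through a character $m_j$. Put $\gamma_j=w(m_j(z))\in\frac1n\ZZ^d$. By
Lemma \ref{lem_val}, $\gamma_j=0$ only if $m_j$ is trivial. For a large
integer $M$, the linear form
$\ell(a_1,\dots,a_d)=n\sum_iM^{d-i}a_i$ takes each $\gamma_j$ to an
integer of the same sign. We define $\nu(s)=(s^{\ell(w(z_i))})_i$, so
that $m_j(\nu(s))=s^{\ell(\gamma_j)}$.

The coordinates of $x$ and $y$ lie in $V$ and satisfy
$y_j=m_j(z)x_j$. Hence $\ol x_j=0$ if $\gamma_j<0$, $\ol y_j=0$ if
$\gamma_j>0$, and $x_j=y_j$ if $\gamma_j=0$. So both limits exist and
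are equal to the point whose $j$-th coordinate is $\ol x_j$ if $m_j$ is
trivial, and $0$ otherwise.
\end{proof}

The next lemma says that a tame cocycle keeps its class when we pass to
a limit.

\begin{lemma}\label{lem_limit}
Let $\psi\in Z^1(\Gamma,\tG(k_s))$ and let $\rho$ be a cocharacter of
$G_{k_s}$. Assume that
\[
\theta_\sigma=\lim_{s\to0}\rho(s)^{-1}\,\psi_\sigma\,\sg\rho(s)
\]
exists for every $\sigma\in\Gamma$. Then $\theta$ is a cocycle, $\rho$
is $\theta$-invariant, and $\psi=\theta^h$ for some $h\in G(k_s)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ fix the variable $s$. The cocycle $\psi^{\rho(s)}$ takes
its values in $\tG(k_s[s])\subset\tG(k_s[s^{\pm1}])$, so its value
$\theta$ at $s=0$ is a cocycle. The limit of a $\GG_m$-orbit is a fixed
point. Hence $\rho(s)^{-1}\theta_\sigma\,\sg\rho(s)=\theta_\sigma$,
which means that $\rho$ is $\theta$-invariant.

Let $U\subset G_{k_s}$ be the subgroup of those $u$ for which
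$\lim_{s\to0}\rho(s)^{-1}u\rho(s)=1$. It is stable under the twisted
action $\sigma\star u=\theta_\sigma\sigma(u)\theta_\sigma^{-1}$. The
elements $u_\sigma=\psi_\sigma\theta_\sigma^{-1}$ form a cocycle for
this action. They lie in $U(k_s)$, because
\[
\rho(s)^{-1}u_\sigma\,\rho(s)
=\rho(s)^{-1}\psi_\sigma\,\sg\rho(s)\,\theta_\sigma^{-1}
\]
tends to $1$. If $u_\sigma=h^{-1}(\sigma\star h)$ for all $\sigma$,
then $\psi=\theta^h$. So it is enough to show that
$H^1(\Gamma,U(k_s))=1$ for the twisted action.

For a maximal torus containing the image of $\rho$, the scheme $U$ is
the product of the root groups $U_\alpha$ with
$\langle\alpha,\rho\rangle<0$. Conjugation by $\rho^{-1}$ grades
$k_s[U]$, and the coordinate of $U_\alpha$ has degree
$-\langle\alpha,\rho\rangle$. For $j\geq1$, let $U_j$ be the zero locus
of the homogeneous functions of degrees $1,\dots,j-1$, that is, the
product of the root groups of degree $\geq j$. By the commutator
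formula, $U_j$ is normal in $U$ and $U_j/U_{j+1}$ is a vector group,
whose linear forms are the functions of degree $j$ on $U_j$. The
twisted action fixes $\rho$, so it preserves the grading. It therefore
preserves each $U_j$ and is semilinear on the $k_s$-vector space
$W=U_j(k_s)/U_{j+1}(k_s)$.

We have $H^1(I,W)=0$ since the order of $I$ is invertible in $k$, and
$H^1(\Gamma_k,W^I)=0$ by Galois descent and the additive Hilbert 90.
Thus $H^1(\Gamma,W)=0$. As $U_j=1$ for large $j$, we get
$H^1(\Gamma,U(k_s))=1$.
\end{proof}

\section{The injectivity theorem}

We keep the assumptions of \S\ref{sub_setting}.

\begin{theorem}\label{thm_main}
For $\phi,\phi'\in Z^1(\Gamma,\tG(B))$, the conditions below are
equivalent.
\begin{itemize}
\item[(i)] $[\phi]=[\phi']$ in $H^1(R,\tG)$.
\item[(ii)] $[\phi]=[\phi']$ in $H^1(F,\tG)$.
\item[(iii)] There is a $\ol\phi$-invariant homomorphism
$\lambda_0:S_{k_s}\to G_{k_s}$ such that $\ol{\phi'}$ and
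$\lambda_0(\chi)\ol\phi$ are cohomologous over $k_s$.
\item[(iv)] There is a $\phi$-invariant homomorphism
$\lambda_1:S_B\to G_B$ such that $\phi'$ and $\lambda_1(\chi)\phi$ are
cohomologous over $B$.
\end{itemize}
\end{theorem}

\begin{proof}
The implication $(i)\Longrightarrow(ii)$ is base change.

\smallskip

\noindent $(ii)\Longrightarrow(iii)$. We have $\phi'=\phi^g$ with
$g\in\tG(L)$. Write $g=a\,\lambda(z)\,b$ as in \eqref{eq_cartan}. The
cocycles $\psi=\phi^a$ and $\psi'=(\phi')^{b^{-1}}$ take their values
in $\tG(V)$, and $\psi'=\psi^{\lambda(z)}$. Since
$\sigma(z)=\chi_\sigma z$, this reads
\begin{equation}\label{eq_key}
\psi'_\sigma\,\sg\lambda(\chi_\sigma)^{-1}
=\lambda(z)^{-1}\,\psi_\sigma\,\sg\lambda(z).
\end{equation}
Let $X_\sigma$ be the coset $G_B\,\phi_\sigma$. It is affine of finite
type, and it is open and closed in $\tG_B$. Let $S_B$ act on it by
\[
s\cdot x=\lambda(s)^{-1}\,x\;\sg\lambda(s).
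\]
By \eqref{eq_key}, the points $x=\psi_\sigma$ and
$y=\psi'_\sigma\,\sg\lambda(\chi_\sigma)^{-1}$ both belong to
$X_\sigma(V)$ and satisfy $y=z\cdot x$.

By continuity there are only finitely many pairs
$(\phi_\sigma,\sg\lambda)$. We apply Lemma \ref{lem_two} to the
disjoint union of the corresponding schemes $X_\sigma$ and put
$\rho=\ol\lambda\circ\nu$. We obtain $S$-fixed points
$\theta_\sigma\in X_\sigma(k_s)$ such that
\begin{align*}
\lim_{s\to0}\rho(s)^{-1}\,\ol{\psi_\sigma}\;\sg\rho(s)
&=\theta_\sigma,\\
\lim_{s\to0}\rho(s)\,\ol{\psi'_\sigma}\;\sg\rho(s)^{-1}
&=\theta_\sigma\,\sg{\ol\lambda}(\chi_\sigma)
=\ol\lambda(\chi_\sigma)\,\theta_\sigma .
\end{align*}
Now apply Lemma \ref{lem_limit} to $(\ol\psi,\rho)$ and to
$(\ol{\psi'},\rho^{-1})$. Since $a$ and $b$ are integral, we find that
over $k_s$ the cocycle $\ol\phi$ is cohomologous to $\theta$, and
$\ol{\phi'}$ is cohomologous to $\ol\lambda(\chi)\theta$. Moreover
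$\ol\lambda$ is $\theta$-invariant, because the $\theta_\sigma$ are
fixed by $S$. Write $\ol\phi=\theta^h$ with $h\in G(k_s)$ and put
$\lambda_0=h^{-1}\ol\lambda h$. Then $\lambda_0$ is $\ol\phi$-invariant
and $(\ol\lambda(\chi)\theta)^h=\lambda_0(\chi)\ol\phi$, which gives
(iii).

\smallskip

\noindent $(iii)\Longrightarrow(iv)$. We use Lemma \ref{lem_hensel}
twice. First let $\tG$ act by conjugation on the scheme
$\underline{\Hom}(S,G)$ given by (S2). The lemma lifts $\lambda_0$ to a
$\phi$-invariant homomorphism $\lambda_1$, and
$\phi''=\lambda_1(\chi)\phi$ is a tame loop cocycle. Next let
$\tG\times\tG$ act on $\tG$ by $(g_1,g_2)\cdot x=g_1xg_2^{-1}$, and
twist by the cocycle $(\phi'',\phi')$. The fixed points are the
solutions $x$ of $\phi'=(\phi'')^x$. By (iii) there is one over $k_s$,
so there is one over $B$.

\smallskip

\noindent $(iv)\Longrightarrow(i)$. This is the identity
\eqref{eq_modif}.
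\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gille}]
We take the data of Example \ref{ex_blowup}. Over $K_v$, a tame loop
class is split by an unramified extension followed by the extraction of
roots of order prime to $p$, so it lies in
$H^1_{\mathrm{tame}}(K_v,\tG)$. The injectivity is the implication
$(ii)\Longrightarrow(i)$ of Theorem \ref{thm_main}.
\end{proof}

\section{Complements and examples}

This section is not used in the proof of Theorem \ref{thm_gille}.

\subsection{Isotropy and reducibility}
A reductive group scheme is \emph{isotropic} if it contains $\GG_m$,
and \emph{reducible} if it has a proper parabolic subgroup with a Levi
subgroup. For $R=A_D$, the next statement gives the equivalences
between (i), (ii) and (iii) in \cite[Propositions 6.5 and 6.7]{Gi}.

\begin{proposition}
Let $\phi$ be a tame loop cocycle and let ${}_\phi G$ be the twist of
$G_R$ by $\phi$. The conditions below are equivalent.
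\begin{itemize}
\item[(i)] $G_B$ has a nontrivial (resp.\ noncentral) $\phi$-invariant
cocharacter.
\item[(ii)] ${}_\phi G$ is isotropic (resp.\ reducible) over $R$.
\item[(iii)] ${}_\phi G$ is isotropic (resp.\ reducible) over $F$.
\end{itemize}
\end{proposition}

\begin{proof}
An invariant cocharacter descends to ${}_\phi G$. A noncentral
cocharacter defines a proper parabolic subgroup with a Levi subgroup,
and over a field every proper parabolic subgroup arises in this way
\cite[\S2.1 and 2.2.9]{CGP}. Hence
$(i)\Longrightarrow(ii)\Longrightarrow(iii)$, and (iii) provides a
nontrivial (resp.\ noncentral) $\phi$-invariant cocharacter of $G_L$.

Write this cocharacter as $g\rho g^{-1}$, with $g\in G(L)$ and $\rho$ a
dominant cocharacter of $T$. By \eqref{eq_iwasawa} we have $g=aq$ with
$a\in G(V)$ and $q\in Q^+(L)$, and $q(s)=\rho(s)q\rho(s)^{-1}$ has a
limit as $s\to0$. Since $\rho$ is $\phi^g$-invariant, the cocycle
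$\psi=\phi^a$ satisfies
\[
\rho(s)\,\psi_\sigma\,\sg\rho(s)^{-1}
=q(s)\,(\phi^g)_\sigma\,\sigma(q(s))^{-1}.
\]
So the left side has a limit over $L$. This means that the functions of
negative weight on the affine scheme $G_B\,\phi_\sigma$ vanish at
$\psi_\sigma$, and then they vanish at $\ol{\psi_\sigma}$ as well. By
Lemma \ref{lem_limit} for $(\ol\psi,\ol\rho^{\,-1})$, a
$G(k_s)$-conjugate of $\ol\rho$ is $\ol\phi$-invariant. Lemma
\ref{lem_hensel} and (S2) lift it to a $\phi$-invariant cocharacter of
$G_B$, which gives (i).
\end{proof}

\subsection{Laurent polynomials}
The assumptions of \S\ref{sub_setting} hold for $A=k$, $f_i=t_i$ and
\[
R=k[t_1^{\pm1},\dots,t_r^{\pm1},t_{r+1},\dots,t_d],\qquad
F=k((t_1))\cdots((t_d)),
\]
with the usual valuation of rank $d$. Theorem \ref{thm_main} then says
that $\Hloop(R,\tG)$ injects into $H^1(F,\tG)$. This recovers
\cite[Theorem 4.6]{Gi}, and the injectivity part of
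\cite[Theorem 8.1]{GP} for groups with reductive identity component.
If $\phi$ and $\phi'$ are trivial on $\Gamma_k$, then both $\lambda_1$
and the conjugating element in (iv) are defined over $k$. For $\tG=G$
this yields Ofek's criterion \cite[Corollary 4.15]{Gi}.

\subsection{Quadratic forms}
Assume that $2\in A^\times$. For $E\subset\{1,\dots,r\}$, put
$f_E=\prod_{i\in E}f_i$ and let $q_E$ be a regular quadratic $A$-form.
The $R$-form $\perp_Ef_Eq_E$ is the twist of $\perp_Eq_E$ by the
cocycle $\phi$, with $n=2$, which acts on $q_E$ through the product of
the coordinates of $\chi$ indexed by $E$. The $\phi$-invariant
homomorphisms are the $A$-homomorphisms
$\lambda:S\to\prod_E\mathrm O(q_E)$. For a weight $m\neq0$ of
$\lambda$, the weight spaces of $m$ and $-m$ in $q_E$ span a hyperbolic
summand. Replacing $\phi$ by $\lambda(\chi)\phi$ moves this summand from
the index $E$ to the symmetric difference of $E$ and
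$\{i\leq r\mid m_i\text{ is odd}\}$. Condition (iv) of Theorem
\ref{thm_main} thus specializes to the moves of hyperbolic planes
described in the introduction.

\end{document}
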